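\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}

\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\dL}{\mathbf{L}}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}
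\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}

\begin{document}

\title[Bridgeland moduli stacks on 3-folds]{A direct construction of the moduli stacks of Bridgeland semistable objects on 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Piyaratne and Toda: on a smooth projective 3-fold for which the Bogomolov-Gieseker (BG for short) inequality conjecture of Bayer, Macr\`i and Toda holds, the Bridgeland semistable objects of a given class form a quasi-proper algebraic stack of finite type. Boundedness comes from estimating the four sheaves out of which a semistable object is built, with no wall-crossing. Openness and the valuative criterion come from one subadditive function on the derived category and the Riemann-Roch theorem for curves, with no families of t-structures.
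\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}
A Bridgeland stability condition~\cite{Bri} on the derived category of a smooth projective variety singles out a class of semistable complexes. Its axioms do not mention families. The existence of moduli spaces, on which the applications to birational geometry and to Donaldson-Thomas invariants depend, therefore has to be proved separately. For the stability conditions on 3-folds proposed by Bayer, Macr\`i and Toda~\cite{BMT}, this was done by Piyaratne and Toda~\cite{PT}. Our aim is to give a shorter and more elementary proof of their theorem, in the generality in which they state it.

\subsection{The BG inequality conjecture}
Let $X$ be a smooth projective complex 3-fold. We call a pair $(\omega,B)$ \textit{admissible} if $B\in\NS(X)_{\mathbb{Q}}$ and $\omega=mH$, where $H$ is an ample divisor class, $m>0$ and $m^2\in\mathbb{Q}$. We do not assume that $B$ is proportional to $\omega$. For such a pair we put
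\begin{align*}
\ch^B=e^{-B}\ch,\qquad v_j=\omega^{3-j}\ch_j^B\quad(0\le j\le 3),
\end{align*}
and we let $\Gamma_{\omega,B}\subset\mathbb{R}^4$ be the image of $K(X)$ under $(v_0,v_1,v_2,v_3)$. Tilting $\Coh(X)$ once gives a heart $\bB_{\omega,B}$ with a slope function $\nu_{\omega,B}$. Tilting again gives a heart $\aA_{\omega,B}$ with a central charge $Z_{\omega,B}$. The definitions are recalled in Subsection~\ref{subsec:double}.

\begin{conj}[\cite{BMT}]\label{conj:BG}
For every admissible pair $(\omega,B)$, every $\nu_{\omega,B}$-semistable object $E\in\bB_{\omega,B}$ of slope zero satisfies $v_3(E)\le v_1(E)/18$.
\end{conj}

This is a hypothesis on $X$. It holds for abelian 3-folds and their \'etale quotients, among others (see~\cite{BMS}), but not for all 3-folds~\cite{Sch}. When it holds,
\begin{align*}
\sigma_{\omega,B}=(Z_{\omega,B},\aA_{\omega,B})
\end{align*}
is a stability condition. We write $\Stab^{\circ}_{\omega,B}(X)$ for its connected component in the space of stability conditions with the support property with respect to $\Gamma_{\omega,B}$.

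\subsection{Moduli stacks of semistable objects on 3-folds}
Let $\mM$ be Lieblich's stack~\cite{Lie} of objects $E\in D^b\Coh(X)$ with $\Ext^{<0}(E,E)=0$. It is algebraic and locally of finite type, and its diagonal is affine \cite[Tag~0DPW]{Sta}. Given $\sigma=(Z,\aA)$ and $v\in\Gamma_{\omega,B}$, let $\mM_{\sigma}(v)\subset\mM$ be the substack of $\sigma$-semistable objects of $\aA$ of class $v$.

\begin{thm}[{\cite[Theorems~1.5 and 4.2]{PT}}]\label{thm:main}
Assume that Conjecture~\ref{conj:BG} holds for $X$, and let $(\omega,B)$ be admissible. For all $\sigma\in\Stab^{\circ}_{\omega,B}(X)$ and $v\in\Gamma_{\omega,B}$, the stack $\mM_{\sigma}(v)$ is open in $\mM$, of finite type over $\mathbb{C}$, and quasi-proper.
\end{thm}

Quasi-properness is the existence part of the valuative criterion. It asks that, for a valuation ring $R\supset\mathbb{C}$ with fraction field $K$, every $K$-point extend over a valuation ring which dominates $R$ in some finite extension of $K$.

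Our proof has two independent parts.

The first part is the boundedness of $\sigma_{\omega,B}$-semistable objects. Such an object $E$ has two cohomology objects in $\bB_{\omega,B}$, and each of these has two cohomology sheaves. Conjecture~\ref{conj:BG} implies
\begin{align}\label{intro:ineq}
\Ree Z_{\omega,B}(G)\ge\tfrac13\left(1-2\nu_{\omega,B}(G)^2\right)v_1(G)
\end{align}
for tilt semistable $G$ of finite slope. Comparing (\ref{intro:ineq}) with the semistability of $E$ gives explicit estimates in terms of $|Z_{\omega,B}(E)|$. With them, the classical boundedness theorem applies to each of the four sheaves.

The second part works on any smooth projective variety. For a stability condition $(Z,\pP)$ and $\theta\in\mathbb{R}$, the function
\begin{align}\label{intro:d}
d_{\theta}(E)=\Imm\left(e^{-i\pi\theta}Z\bigl(\hH^0_{\pP((\theta,\theta+1])}(E)\bigr)\right)
\end{align}
is subadditive on exact triangles. We twist a family over a projective curve by a divisor of large degree $n$ and push it forward to $X$. We then estimate $d_{\theta}$ in two ways, using two linearly equivalent divisors. Letting $n\to\infty$ shows that boundedness implies openness, and also that elementary modifications produce a semistable limit. Boundedness itself spreads over a connected component by a few lines of argument.

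\subsection{Relation to earlier works}
The proof in~\cite{PT} develops a theory of tilting for very weak stability conditions. It obtains boundedness by an induction over walls towards a limit, performed once for each tilt. Openness is reduced, following~\cite{Tod}, to generic flatness for the families of t-structures of Abramovich and Polishchuk~\cite{AP}, and generic flatness is proved by means of Quot schemes. The valuative criterion is quoted from~\cite{AP}, after a perturbation to a rational stability condition. The relative version in~\cite{BLMNPS} also rests on families of t-structures. We use none of these steps.

There is now a second route. Halpern-Leistner and Robotis \cite[Theorem~2.35]{HLR} obtain proper good moduli spaces from a bound on Hom spaces in terms of mass, through a base change theory for stability conditions. The principle that boundedness is the only obstruction is thus theirs. Their bound is established in~\cite{LLL} on the component which contains the stability conditions of Li~\cite{Li}. These are constructed on powers of an elliptic curve, descended to projective space and restricted to $X$. They are compared with the double tilt in~\cite{CF}, and in~\cite{LLL} under a condition on the lattice. This route proves much more than Theorem~\ref{thm:main} in other directions, but it needs all of these constructions.

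Besides the construction of $\sigma_{\omega,B}$ and $\mM$, which the statement presupposes, our main inputs are the classical Bogomolov inequality and the boundedness theorem for sheaves~\cite{Langer}. Both are also used in~\cite{PT}. No result of \cite{PT}, \cite{AP}, \cite{Tod} or \cite{HLR} is used.

Several ideas are borrowed. The proof of (\ref{intro:ineq}) moves a tilt semistable object to a point where its slope vanishes. This step is due to \cite[Section~4]{BMS}, and to \cite[Section~3]{PT} for general $B$; we include a short proof. Toda~\cite{Tod} bounded semistable objects on K3 surfaces through their cohomology sheaves. The subadditivity of (\ref{intro:d}) integrates to Ikeda's triangle inequality for the mass~\cite{Ike}, as in Cauchy's formula for the perimeter of a convex polygon. Elementary modifications go back to Langton~\cite{Langton}, and were applied to complexes in~\cite{AP}. Push-forwards of twists of a family appear in~\cite{AP} and~\cite{BM}, and in \cite[Lemma~2.2]{MY} without any t-structure on the product. As far as we know, Proposition~\ref{prop:bounds} and our proofs of Propositions~\ref{prop:open} and~\ref{prop:extend} are new.

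\subsection{Plan of the paper}
Section~\ref{sec:family} treats families of objects for an arbitrary stability condition. Section~\ref{sec:BG} draws numerical consequences from Conjecture~\ref{conj:BG}. In Section~\ref{sec:moduli} we deduce boundedness and prove Theorem~\ref{thm:main}.

\subsection{Notation and conventions}
Base schemes are of finite type over $\mathbb{C}$, points are closed, and curves are connected. A \textit{family} over $S$ is a perfect complex $\eE$ on $X\times S$, and $\eE_s$ is its derived fiber at $s$. The projections to $X$ and $S$ are $p$ and $q$. Exact triangles are written $E'\to E\to E''$. Cohomology objects for a heart $\aA$ are denoted by $\hH^i_{\aA}$, and cohomology sheaves by $\hH^i$. We abbreviate Harder-Narasimhan to HN. For a function $f$ on a given set of objects, the expressions $f=O(1)$, $f\le O(1)$ and $f\ge-O(1)$ mean that $f$ is bounded, bounded above and bounded below, respectively.

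\section{Semistable objects in families}\label{sec:family}
In this section, $X$ is a smooth projective variety of any dimension. We fix a homomorphism $\cl\colon K(X)\to\Gamma$ to a lattice of finite rank. We also fix a point $\sigma=(Z,\pP)$, with slicing $\pP$, of the space $\Stab_{\Gamma}(X)$ of stability conditions with the support property. This property says that $\lVert\cl(E)\rVert/|Z(E)|$ is bounded on semistable objects. So the semistable objects with $|Z|$ below a given bound have finitely many classes. In particular, $|Z|$ is bounded away from zero on semistable objects.

\subsection{A subadditive function}
Let $E\ne0$ have HN factors $A_k$ of phases $\phi_k$. The largest and smallest phases are denoted by $\phi^{\pm}(E)$, and the \textit{mass} is $m(E)=\sum_k|Z(A_k)|$. The function (\ref{intro:d}) is given by
\begin{align}\label{eq:d}
d_{\theta}(E)=\sum_{\theta<\phi_k<\theta+1}|Z(A_k)|\sin\pi(\phi_k-\theta).
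\end{align}
It is non-negative and additive on direct sums. It is positive exactly when $\theta$ lies in $\bigcup_k(\phi_k-1,\phi_k)$.

\begin{lem}\label{lem:d}
The functions $d_{\theta}$ have the following properties.
\begin{enumerate}
\item For a triangle $E'\to E\to E''$, we have $d_{\theta}(E)\le d_{\theta}(E')+d_{\theta}(E'')$.
\item If $E\ne0$ and $d_{\theta}(E)\le d_{\theta}(G)$ for all $\theta$, then $m(E)\le m(G)$ and
$\phi^-(G)\le\phi^-(E)\le\phi^+(E)\le\phi^+(G)$.
\end{enumerate}
\end{lem}
\begin{proof}
The function $\Imm(e^{-i\pi\theta}Z)$ is additive and non-negative on the heart $\pP((\theta,\theta+1])$. So (i) follows from the long exact cohomology sequence. For (ii), use $\int_{\mathbb{R}}d_{\theta}(E)\,d\theta=2m(E)/\pi$, and compare the sets of $\theta$ on which the two functions are positive.
\end{proof}

\subsection{Bounded sets of objects}
A set of objects is \textit{bounded} if all its members are isomorphic to fibers of one family. For sheaves this is the usual notion. We first recall a standard fact.

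\begin{lem}\label{lem:hom}
Let $\fF$ and $\eE$ be families over $S$. There are an affine scheme $T$ over $S$ and a morphism $\fF_T\to\eE_T$ such that every morphism $\fF_s\to\eE_s$ is its fiber at some point above $s$. In particular, the extensions between the members of two bounded sets form a bounded set.
\end{lem}
\begin{proof}
Stratify $S$ by affine schemes over which the perfect complex $\dR q_*\dR\hH om(\fF,\eE)$ has locally free cohomology. Over each stratum its $\hH^0$ commutes with base change. Let $T$ be the disjoint union of the total spaces of these vector bundles, with the tautological morphism. The last assertion follows by taking cones.
\end{proof}

\begin{defi}
We say that $\sigma$ satisfies boundedness if, for each $v\in\Gamma$, the semistable objects of class $v$ in $\pP((0,1])$ form a bounded set.
\end{defi}

\begin{lem}\label{lem:mass}
The functions $m$ and $\phi^{\pm}$ are bounded on every bounded set of non-zero objects. Conversely, if $\sigma$ satisfies boundedness, then every set on which they are bounded is a bounded set.
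\end{lem}
\begin{proof}
Let $\eE$ be a family over $S$, which we may take to be affine. Resolve $\eE$ by a bounded above complex with terms $p^*L^j$, where each $L^j$ is a finite sum of line bundles on $X$. Then $\eE_s$ is represented by a complex with terms $L^j$. Let $L_s^{\ge b}$ be its stupid truncation. For $b\ll0$, independent of $s$, there is a triangle
\begin{align*}
N_s[-b]\to L_s^{\ge b}\to\eE_s
\end{align*}
with $N_s$ a sheaf, and it splits because Ext groups of sheaves vanish in degrees above $\dim X$. Hence $d_{\theta}(\eE_s)\le d_{\theta}(\bigoplus_{j\ge b}L^j[-j])$ for all $s$ and $\theta$, and Lemma~\ref{lem:d}~(ii) applies.

Conversely, suppose that $m$ and $\phi^{\pm}$ are bounded on a set. By the support property, its members have a bounded number of HN factors, and these have finitely many classes and phases. We conclude by Lemma~\ref{lem:hom}.
\end{proof}

\begin{cor}\label{cor:deform}
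If one point of a connected component of $\Stab_{\Gamma}(X)$ satisfies boundedness, then all its points do.
\end{cor}
\begin{proof}
Suppose that $\sigma$ satisfies boundedness, and that the slicing of $\sigma'$ is at distance less than $1/4$ from $\pP$. A $\sigma'$-semistable object of class $v$ and phase $\phi$ lies in $\pP((\phi-1/4,\phi+1/4))$. So its $\sigma$-mass is at most $\sqrt2\,|Z(v)|$, and $\sigma'$ satisfies boundedness by Lemma~\ref{lem:mass}. The distance is symmetric, and the slicing varies continuously on $\Stab_{\Gamma}(X)$ \cite[Section~6]{Bri}. Hence the property is open and closed.
\end{proof}

\subsection{Openness of semistability}
If the HN filtration of one fiber deforms along a curve, then that fiber minimizes every $d_{\theta}$.

\begin{lem}\label{lem:curve}
Let $\eE$ be a family over a smooth projective curve $C$, and let $c_0\in C$. Suppose that over a neighborhood of $c_0$ there is a chain of morphisms of families
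\begin{align*}
0=\eE^0\to\eE^1\to\cdots\to\eE^r=\eE
\end{align*}
whose fiber at $c_0$ is the HN filtration of $\eE_{c_0}$, with repeated terms allowed. Then $d_{\theta}(\eE_{c_0})\le d_{\theta}(\eE_{c_1})$ for all $c_1\in C$ and all $\theta$.
\end{lem}
\begin{proof}
Put $\Phi(-)=\dR p_*(\eE\otimes^{\dL}q^*(-))$, so that $\Phi(\oO_c)=\eE_c$. The chain induces a filtration of $\Phi(\oO_{nc_0})$. Each of its factors is an iterated extension of $n$ copies of the corresponding HN factor of $\eE_{c_0}$. It is therefore the HN filtration, and
\begin{align*}
n\,d_{\theta}(\eE_{c_0})=d_{\theta}(\Phi(\oO_{nc_0}))\le d_{\theta}(\Phi(\oO_C(nc_0)))+d_{\theta}(\Phi(\oO_C)[1]).
\end{align*}
Let $g$ be the genus of $C$, and let $n\ge g$. By Riemann-Roch, $nc_0$ is linearly equivalent to $(n-g)c_1+D$ with $D$ effective of degree $g$. So $\oO_C(nc_0)$ is an iterated extension of $\oO_C$, of $n-g$ copies of $\oO_{c_1}$, and of $g$ further skyscraper sheaves. This gives
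\begin{align*}
d_{\theta}(\Phi(\oO_C(nc_0)))\le d_{\theta}(\Phi(\oO_C))+(n-g)\,d_{\theta}(\eE_{c_1})+g\sup_{c\in C}d_{\theta}(\eE_c).
\end{align*}
The supremum is finite by Lemma~\ref{lem:mass}. Divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{prop}\label{prop:open}
Suppose that $\sigma$ satisfies boundedness. For every family $\eE$ over $S$ and every $\phi$, the set $\{s\in S:\eE_s\in\pP(\phi)\}$ is open.
\end{prop}
\begin{proof}
We may assume that $S$ is affine. Let $\Sigma$ be the complement of this set, and suppose that some $s\notin\Sigma$ lies in the closure of $\Sigma$.

By Lemma~\ref{lem:mass}, the fibers of $\eE$ have bounded mass and phases. So their HN filtrations have length at most some $r$, and the terms of these filtrations form a bounded set by the same lemma. Applying Lemma~\ref{lem:hom} repeatedly, we obtain an affine scheme $T$ over $S$ and a chain
\begin{align*}
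0=\eE^0\to\eE^1\to\cdots\to\eE^r=\eE_T
\end{align*}
such that, above each point of $S$, there is a point of $T$ at which the chain is the HN filtration. As $T$ has finitely many irreducible components, one of them, say $T_1$, has both of the following properties: it contains such a point $t_0$ lying above $\Sigma$, and the closure of its image contains $s$.

Embed $T_1$ as a dense open subset of a variety which is projective over $S$. This variety has a point $t_1$ above $s$, and $t_0$ and $t_1$ lie on an irreducible curve \cite[Section~6]{Mum}. Pull $\eE$ back to the normalization of this curve, and extend it to a family over the smooth completion. The chain is defined near a point above $t_0$, so Lemma~\ref{lem:curve} gives $d_{\theta}(\eE_{t_0})\le d_{\theta}(\eE_s)$ for all $\theta$. Since $\eE_s\in\pP(\phi)$, Lemma~\ref{lem:d}~(ii) shows that $\eE_{t_0}\in\pP(\phi)$. But $t_0$ lies above $\Sigma$, a contradiction.
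\end{proof}

\subsection{Semistable reduction over curves}
The next statement was proved in \cite[Theorem~4.1.1]{AP} under a noetherian hypothesis. Our argument requires neither boundedness nor any rationality of $Z$.

\begin{prop}\label{prop:extend}
Let $C$ be a smooth projective curve, $C^{\circ}\subset C$ a non-empty open subset, and $c\in C\setminus C^{\circ}$. Every family over $C^{\circ}$ with fibers in $\pP(\phi)$ extends to a family $\eE$ over $C$ with $\eE_c\in\pP(\phi)$.
\end{prop}
\begin{proof}
Extensions exist, since bounded complexes of coherent sheaves extend from open subsets. Suppose that none of them has $\eE_c\in\pP(\phi)$.

\textit{Step 1: elementary modifications.}
Let $\iota\colon X\to X\times C$ be the inclusion of the fiber over $c$. Take an extension $\eE$, and a triangle $K\to\eE_c\to Q$ obtained by cutting the HN filtration of $\eE_c$ at some step. Define a new extension $\eE'$ by the first of the triangles
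\begin{align}\label{eq:modify}
\eE'\to\eE\to\iota_*Q,\qquad\eE(-c)\to\eE'\to\iota_*K,\qquad Q\to\eE'_c\to K.
\end{align}
The second triangle is the octahedral axiom for $\eE\to\iota_*\eE_c\to\iota_*Q$. The third is the octahedral axiom for $\eE_c\to\dL\iota^*\iota_*Q\to Q$, in which the last map is the projection $Q\oplus Q[1]\to Q$. The third triangle gives
\begin{align*}
d_{\theta}(\eE'_c)\le d_{\theta}(Q)+d_{\theta}(K)=d_{\theta}(\eE_c).
\end{align*}
So a modification enlarges neither the mass nor the interval $[\phi^-,\phi^+]$ of the fiber at $c$.

Fix $M$ such that some extension has $m(\eE_c)\le M$. By the support property, the phases of the HN factors of all such fibers lie in finitely many cosets of $\mathbb{Z}$. Hence we can choose, among these extensions, an $\eE$ which minimizes $\phi^+(\eE_c)-\phi^-(\eE_c)$. No sequence of modifications of $\eE$ then changes $\phi^+$ or $\phi^-$.

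\textit{Step 2: two inequalities.}
Consider any sequence of modifications $\eE=\eE^0,\eE^1,\eE^2,\dots$, made along triangles $K_j\to\eE^j_c\to Q_j$. Put
\begin{align*}
P=\dR p_*\eE,\qquad P_n=\dR p_*\eE^n,\qquad P'_n=\dR p_*(\eE^n(nc)).
\end{align*}
For $n\gg0$ there are triangles
\begin{align*}
P_n\to P\to Q^{(n)},\qquad P\to P'_n\to K^{(n)},\qquad P_n\to P'_n\to N_n.
\end{align*}
The first two come from (\ref{eq:modify}). In them $Q^{(n)}$ is an iterated extension of $Q_0,\dots,Q_{n-1}$, and $K^{(n)}$ is one of $K_0,\dots,K_{n-1}$. The third comes from a section of the globally generated line bundle $\oO_C(nc)$ whose zeros all lie in $C^{\circ}$. Thus $N_n$ is an iterated extension of fibers over $C^{\circ}$, and $N_n\in\pP(\phi)$.

Let $\theta\notin(\phi-1,\phi)$, so that $d_{\theta}(N_n)=0$. Applying Lemma~\ref{lem:d}~(i) once to a rotation of each of the three triangles, we get
\begin{align}
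d_{\theta}(Q^{(n)})&\le d_{\theta}(P)+d_{\theta}(P[1])+d_{\theta}(K^{(n)}[1]),\label{eq:Q}\\
d_{\theta}(K^{(n)})&\le d_{\theta}(P)+d_{\theta}(P[1])+d_{\theta}(Q^{(n)}[-1]).\label{eq:K}
\end{align}

\textit{Step 3: the contradiction.}
Suppose that $\psi=\phi^-(\eE_c)$ is less than $\phi$. Take each $Q_j$ to be the last HN factor. By Step~1, $Q_j\in\pP(\psi)$, and the phases of $K_j$ exceed $\psi$. Choose $\theta\in(\psi-1,\psi)$ with $\theta\le\phi-1$. The last term of (\ref{eq:Q}) vanishes, so
\begin{align*}
d_{\theta}(Q^{(n)})=\sin\pi(\psi-\theta)\sum_{j<n}|Z(Q_j)|
\end{align*}
is bounded as $n\to\infty$. This is impossible, as the $|Z(Q_j)|$ are bounded away from zero.

Otherwise $\psi=\phi^+(\eE_c)$ is greater than $\phi$. Take each $K_j$ to be the first HN factor, and choose $\theta\in(\psi-1,\psi)$ with $\theta\ge\phi$. Now $K_j\in\pP(\psi)$, and the phases of $Q_j$ are less than $\psi$. The last term of (\ref{eq:K}) vanishes while the left hand side tends to infinity, which is again impossible.
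\end{proof}

\section{Consequences of the BG inequality conjecture}\label{sec:BG}
From now on, $X$ is a smooth projective 3-fold satisfying Conjecture~\ref{conj:BG}. We fix an admissible pair $(\omega,B)$ and drop it from the notation. In this section, we estimate the cohomology objects of a $\sigma_{\omega,B}$-semistable object.

\subsection{The double tilt}\label{subsec:double}
We recall the construction of \cite[Section~3]{BMT}. Put
\begin{align*}
w=v_2-\frac{v_0}{6},\qquad\mu=\frac{v_1}{v_0},\qquad\nu=\frac{w}{v_1},\qquad Z=\left(\frac{v_1}{2}-v_3\right)+iw,
\end{align*}
where a slope is $+\infty$ if its denominator vanishes. Each $v_j$ has discrete image, and so does $w$. For a torsion free $\mu$-semistable sheaf $U$, the Bogomolov inequality \cite[Theorem~7.3.1]{HL} and the Hodge index theorem give
\begin{align}\label{eq:Bog}
v_2(U)\le\frac{\omega\,\ch_1^B(U)^2}{2\ch_0(U)}\le\frac{\mu(U)^2}{2}\,v_0(U).
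\end{align}

For $\beta\in\mathbb{R}$, let $\bB_{\beta}$ be the heart of complexes $G$ with cohomology in degrees $-1$ and $0$, such that the HN factors of $\hH^{-1}(G)$ have $\mu\le\beta$ and those of $\hH^0(G)$ have $\mu>\beta$. By definition, $\bB=\bB_{\omega,B}$ is $\bB_0$. We have $v_1\ge0$ on $\bB$. If $G\in\bB$ has $v_1(G)=0$, then $\hH^{-1}(G)$ is zero or $\mu$-semistable of slope $0$, and $\dim\hH^0(G)\le1$. By (\ref{eq:Bog}), such a $G$ satisfies
\begin{align}\label{eq:zero}
w(G)\ge0,\ \text{ with equality only for sheaves of finite length.}
\end{align}

A non-zero $G\in\bB$ is \textit{$\nu$-semistable} if $\nu(G')\le\nu(G)$ for all non-zero subobjects $G'$. HN filtrations for $\nu$ exist \cite[Lemma~3.2.4]{BMT}. Let $\tT'$ and $\fF'$ consist of the objects of $\bB$ whose HN factors have $\nu>0$ and $\nu\le0$, respectively. They form a torsion pair, with $w\ge0$ on $\tT'$ and $w\le0$ on $\fF'$. Its tilt is $\aA=\aA_{\omega,B}=\langle\fF'[1],\tT'\rangle$.

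Under Conjecture~\ref{conj:BG}, $Z$ is a stability function on $\aA$ with the HN property \cite[Corollary~5.2.4]{BMT}. (In~\cite{BMT} the class $\omega$ is rational, which serves to make $v_1$ and $w$ discrete.) This is the stability condition named in Theorem~\ref{thm:main}, and we take it as given. Its support property will come out of our estimates; see Remark~\ref{rmk:support}.

\subsection{An inequality for tilt semistable objects}

\begin{lem}\label{lem:ineq}
If $G\in\bB$ is $\nu$-semistable of finite slope $\vt$, then
\begin{align*}
\Ree Z(G)\ge\tfrac13(1-2\vt^2)\,v_1(G).
\end{align*}
\end{lem}
\begin{proof}
Put $\eta=\sqrt{1+3\vt^2}$ and $\ell=w-\vt v_1$. Writing $\omega=mH$, we have $\vt\in m\mathbb{Q}$, so the pair $(\eta\omega,B+\vt\omega)$ is admissible. Its first tilt is $\bB_{\vt}$, and its invariants are
\begin{align*}
v'_1=\eta^2(v_1-\vt v_0),\qquad w'=\eta\ell,\qquad v'_3=v_3-\vt v_2+\frac{\vt^2}{2}v_1-\frac{\vt^3}{6}v_0.
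\end{align*}
We show that $G$ is semistable of slope zero for this pair. By assumption $\ell(G)=0$, and in $\bB$ we have $\ell\le0$ on subobjects of $G$ and $\ell\ge0$ on quotients. We first claim that $G\in\bB_{\vt}$, and that the same inequalities hold in $\bB_{\vt}$.

Let $a\le b$ be the numbers $0$ and $\vt$ in increasing order. Let $\nN$ be the category of sheaves whose HN factors have $\mu\in(a,b]$, and put $\cC=\bB_a\cap\bB_b$. Then $(\cC,\nN)$ is a torsion pair in $\bB_a$, and $(\nN[1],\cC)$ is one in $\bB_b$. By (\ref{eq:Bog}), a $\mu$-semistable sheaf in $\nN$ has
\begin{align*}
\ell\le\left(\frac{\mu^2}{2}-\vt\mu-\frac16\right)v_0<0.
\end{align*}
So $\ell<0$ on all non-zero objects of $\nN$.

Suppose that $\vt\ge0$. Then $G$ has no non-zero quotient in $\nN$, so $G\in\cC$. Let $Q$ be a quotient of $G$ in $\bB_{\vt}$, and let $Q'\in\cC$ be its torsion free part. The kernel of $G\to Q'$ in $\bB_{\vt}$ lies in $\cC$, so $Q'$ is also a quotient of $G$ in $\bB$. Hence $\ell(Q)\ge\ell(Q')\ge0$.

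Suppose that $\vt<0$. Then $G$ has no non-zero subobject in $\nN[1]$, so $G\in\cC$. Let $K\subset G$ in $\bB_{\vt}$, and let $K'\in\cC$ be its torsion part. The quotient $G/K'$ lies in $\cC$, so $K'$ is also a subobject of $G$ in $\bB$. Hence $\ell(K)\le\ell(K')\le0$. This proves the claim.

Now let $K\subset G$ be a non-zero subobject in $\bB_{\vt}$. If $v'_1(K)=0$, then $K$ is a sheaf of finite length, by the claim and (\ref{eq:zero}) for the new pair. The image of $K\to G$ in $\bB$ is then a non-zero subobject with $\nu=\infty$, which is impossible. So $v'_1(K)>0$, in particular for $K=G$. Thus $G$ is semistable of slope zero for the new pair.

Conjecture~\ref{conj:BG} gives $v'_3(G)\le v'_1(G)/18$. After substituting $v_2(G)=\vt v_1(G)+v_0(G)/6$, this reads
\begin{align*}
v_3(G)\le\left(\frac1{18}+\frac{2\vt^2}{3}\right)v_1(G)+\frac{\vt}{9}v_0(G).
\end{align*}
Finally $\vt v_0(G)<v_1(G)$, because $v'_1(G)>0$. So $v_3(G)\le(1/6+2\vt^2/3)v_1(G)$, which is the assertion.
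\end{proof}

Let $\delta$ be the least positive value of $v_1$, and put $\kappa=2/(3\delta)$. Lemma~\ref{lem:ineq} gives $\Ree Z\ge-\kappa w^2$ for each HN factor of an object of $\fF'$. All these factors have $w\le0$, so by summing we obtain
\begin{align}\label{eq:F}
\Ree Z(G)\ge-\kappa\,w(G)^2\quad\text{for all }G\in\fF'.
\end{align}

\subsection{Bounds for the cohomology objects of a semistable object}

\begin{prop}\label{prop:bounds}
Let $E\in\aA$ be $\sigma_{\omega,B}$-semistable, and put $M=|Z(E)|$. Let $G$ be either $F=\hH^{-1}_{\bB}(E)$ or $T=\hH^0_{\bB}(E)$, and let $G'\subset G$ be any subobject in $\bB$. Then:
\begin{enumerate}
\item $w(G')\le M$ and $w(G/G')\ge-M$;
\item $v_1(G)\le8M$;
\item $v_0(\hH^i(G))\le40M$ for $i=-1,0$;
\item $v_3(G)\ge-M$ and $v_3(G')\le5M+\kappa M^2+\kappa(M-w(G'))^2$.
\end{enumerate}
\end{prop}
\begin{proof}
A subobject $E'\subset E$ in $\aA$ has phase and imaginary part at most those of $E$. So $\Ree Z(E')\ge\min\{0,\Ree Z(E)\}$; when $E$ has phase one, this holds because $Z(E/E')\le0$. Therefore
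\begin{align}\label{eq:sub}
\Ree Z(E')\ge-M,\qquad\Ree Z(E/E')\le M.
\end{align}
We use this together with the exact sequence $0\to F[1]\to E\to T\to0$ in $\aA$.

(i) The numbers $-w(F)$ and $w(T)$ are non-negative, and their sum $w(E)$ is at most $M$. Subobjects of $F$ lie in $\fF'$ and have $w\le0$. Quotients of $T$ lie in $\tT'$ and have $w\ge0$. The claim follows by additivity.

(ii) Let $F_1\subset F$ be the part of the HN filtration with $\nu\ge-1/2$. Then $F_1[1]\subset E$ in $\aA$, so Lemma~\ref{lem:ineq} and (\ref{eq:sub}) give
\begin{align*}
v_1(F_1)/6\le\Ree Z(F_1)\le M.
\end{align*}
The other factors have $\nu<-1/2$, so $v_1(F/F_1)\le-2w(F/F_1)\le2M$. Similarly, let $T_1$ be the quotient of $T$ formed by the HN factors with $\nu\le1/2$. It is a quotient of $E$ in $\aA$, so $v_1(T_1)/6\le\Ree Z(T_1)\le M$. The kernel of $T\to T_1$ has $v_1\le2w\le2M$.

(iii) We repeat this argument for the first tilt. Put $U=\hH^{-1}(G)$ and $V=\hH^0(G)$. By (\ref{eq:Bog}), a $\mu$-semistable sheaf with $|\mu|\le1/2$ has $w\le-v_0/24$. The HN factors of $U$ with $|\mu|\le1/2$ form, after a shift, a subobject of $G$. Those of $V$ form a quotient of $G$. By (i), they contribute at most $24M$ to $v_0$ in either case. The other factors have $v_0\le2|v_1|$. Since $v_1(G)=|v_1(U)|+|v_1(V)|$, they contribute at most $16M$ by (ii).

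(iv) By (\ref{eq:sub}) we have $\Ree Z(G)\le M$, and so $v_3(G)\ge-M$. Let $G_+\in\tT'$ be the torsion part of $G'$, and put $G_-=G'/G_+\in\fF'$. By (i) we have $w(G')-M\le w(G_-)\le0$, so (\ref{eq:F}) gives
\begin{align*}
\Ree Z(G_-)\ge-\kappa(M-w(G'))^2.
\end{align*}
If $G=F$, then $G_+=0$. If $G=T$, then $G_+$ and $T/G_+$ both lie in $\tT'$, so $G_+\subset T$ in $\aA$. Its preimage in $E$ has central charge $Z(G_+)-Z(F)$. By (\ref{eq:sub}) and (\ref{eq:F}),
\begin{align*}
\Ree Z(G_+)\ge-M+\Ree Z(F)\ge-M-\kappa M^2.
\end{align*}
We conclude since $v_3=v_1/2-\Ree Z$ and $v_1(G')\le8M$.
\end{proof}

\begin{rmk}\label{rmk:support}
Parts (ii) and (iii) give $|v_1(E)|\le8|Z(E)|$ and $|v_0(E)|\le80|Z(E)|$. As $v_2$ and $v_3$ are linear combinations of $v_0$, $v_1$, $\Ree Z$ and $\Imm Z$, this proves the support property of $\sigma_{\omega,B}$ with respect to $\Gamma_{\omega,B}$. In~\cite{BMS} and~\cite{PT} it is obtained by means of quadratic forms.
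\end{rmk}

\section{Boundedness and moduli stacks}\label{sec:moduli}
In this section, we combine Proposition~\ref{prop:bounds} with the boundedness theorem for sheaves, and then prove Theorem~\ref{thm:main}.

\subsection{Boundedness of sheaves}
Choose a very ample class $H$ proportional to $\omega$. For a sheaf $F$ of dimension $d$, define integers $a_i(F)$ by
\begin{align*}
\chi(F(kH))=\sum_{i=0}^{d}a_i(F)\binom{k+d-i}{d-i}.
\end{align*}
The following theorem goes back, in characteristic zero, to work of Maruyama and Simpson.

\begin{thm}[{\cite[Theorem~4.4]{Langer}}]\label{thm:Langer}
Consider a set of pure sheaves of dimension $d\ge1$ on $X$. Suppose that $a_0$ and $a_1$ are bounded on it, that $a_1/a_0$ is bounded above on the non-zero subsheaves of its members, and that $a_i$ is bounded below on it for $2\le i\le d$. Then the set is bounded. For reflexive sheaves, the last condition is needed only for $i=2$.
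\end{thm}

We restate it in terms of the $v_j$, for sheaves which need not be pure.

\begin{cor}\label{cor:sheaf}
A set of coherent sheaves $F$ on $X$ is bounded if the following hold for $0\le j\le3$:
\begin{enumerate}
\item $v_j(F)\ge-O(1)$;
\item $v_j(F')\le O(1)$ for all subsheaves $F'\subset F$ of codimension at least $j-1$.
\end{enumerate}
For reflexive sheaves, (i) is not needed for $j=3$.
\end{cor}
\begin{proof}
First let the sheaves be pure of codimension $e$. If $e=3$, they have bounded length and there is nothing to prove. If $e=1$ or $2$, then $\ch_e$ of $F$ and of its subsheaves is effective of bounded degree, so it takes finitely many numerical values.

If $e=0$, the HN factors of $F$ have bounded $v_0$ and $v_1$. By (\ref{eq:Bog}) their $v_2$ is bounded above, hence bounded by (i). So the middle term of (\ref{eq:Bog}) is bounded for each factor. By the Hodge index theorem, $\ch_1(F)$ then takes finitely many numerical values.

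Thus, for $e\le2$ and any fixed divisor $D$, Riemann-Roch shows that the non-constant coefficients of the Hilbert polynomial of $F(D)$ are bounded, and that $a_1/a_0$ is bounded above on subsheaves. Theorem~\ref{thm:Langer} now settles the reflexive case. It also settles the case $e=2$, where $\chi(F)=v_3(F)+O(1)$.

For $e\le1$ it remains to bound $\chi(F)$ below. Applying the theorem to those $F(D)$ with $\chi(F(D))\ge0$, we see that $\chi(F(D))\le O(1)$. Take an integer $N\ge2$ such that $D=N(K_X/2-B)$ is integral. By Riemann-Roch,
\begin{align*}
(N-1)\chi(F)+\chi(F(D))=Nv_3(F)+O(1).
\end{align*}
Hence $\chi(F)\ge-O(1)$, and the pure case is proved.

In general, let $F^e$ be the factor of pure codimension $e$ in the torsion filtration of $F$. Each $F^e$ satisfies (ii). Indeed, passing from a subsheaf of $F^e$ to its preimage in $F$ preserves $v_e$ and does not decrease $v_{e+1}$.

We show by induction on $j$ that $v_j(F^e)=O(1)$ for all $e$. Their sum is bounded below by (i), so upper bounds suffice. For $e\ge j-1$, these are given by (ii). For $(e,j)=(0,2)$, apply (\ref{eq:Bog}) to the HN factors as above. For $j=3$ and $e\le1$, apply the pure case to those $F^e$ with $v_3(F^e)\ge0$. This completes the induction. The $F^e$ now form bounded sets by the pure case, and hence so do the $F$.
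\end{proof}

\subsection{Boundedness of Bridgeland semistable objects}

\begin{prop}\label{prop:bounded}
The stability condition $\sigma_{\omega,B}$ satisfies boundedness.
\end{prop}
\begin{proof}
Let $E\in\aA$ range over the semistable objects of a fixed class. Let $G$ be $\hH^{-1}_{\bB}(E)$ or $\hH^0_{\bB}(E)$, and put $U=\hH^{-1}(G)$ and $V=\hH^0(G)$. By Lemma~\ref{lem:hom}, it is enough to show that the sheaves $U$ and $V$ form bounded sets.

By Proposition~\ref{prop:bounds}, all $v_j(G)$ are bounded, and so are $v_0$ and $v_1$ of $U$ and $V$. Moreover, for subobjects $G'\subset G$ in $\bB$,
\begin{align}\label{eq:subG}
w(G')\le O(1),\qquad\text{and}\qquad w(G')\ge-O(1)\ \Longrightarrow\ v_3(G')\le O(1).
\end{align}

We begin with $U$. The sheaves $U$ and $U^{\vee\vee}$ are torsion free, and their subsheaves have $v_1\le0$. So they satisfy condition (ii) of Corollary~\ref{cor:sheaf}. Since $U[1]\subset G$, we have
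\begin{align*}
v_2(U^{\vee\vee})\ge v_2(U)\ge w(U)\ge-O(1).
\end{align*}
Hence the reflexive sheaves $U^{\vee\vee}$ form a bounded set. The sheaf $Q=U^{\vee\vee}/U$ has dimension at most one, so $w(Q)\ge0$. It is the kernel of $U[1]\to U^{\vee\vee}[1]$ in $\bB$, hence a subobject of $G$. By (\ref{eq:subG}),
\begin{align*}
v_3(U)=v_3(U^{\vee\vee})-v_3(Q)\ge-O(1).
\end{align*}
So the sheaves $U$ form a bounded set by Corollary~\ref{cor:sheaf}.

It follows that $v_j(V)=v_j(G)+v_j(U)$ is bounded for all $j$. It remains to check condition (ii) of Corollary~\ref{cor:sheaf} for subsheaves $V'\subset V$. For $j=0,1$ it holds because $v_j(V/V')\ge0$. If $V'$ is torsion, then it is a subobject of $V$ in $\bB$, and its preimage $G'\subset G$ has $v_j(G')=v_j(V')+O(1)$ for all $j$. By (\ref{eq:subG}), $v_2(V')=w(V')\le O(1)$. If moreover $\dim V'\le1$, then $w(V')\ge0$, and (\ref{eq:subG}) gives $v_3(V')\le O(1)$. So the sheaves $V$ form a bounded set.
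\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $\sigma\in\Stab^{\circ}_{\omega,B}(X)$ have slicing $\pP$. It satisfies boundedness, by Proposition~\ref{prop:bounded} and Corollary~\ref{cor:deform}. We may assume that $\mM_{\sigma}(v)$ is non-empty. Its objects are then those of class $v$ in $\pP(\phi)$, for a single $\phi\in(0,1]$.

The class of the fibers of a family is locally constant. So Proposition~\ref{prop:open}, applied to a smooth atlas of $\mM$, shows that $\mM_{\sigma}(v)$ is an open substack. In particular it is algebraic and locally of finite type.

Take a family whose fibers include all objects of $\mM_{\sigma}(v)$, and restrict it to the open set over which the fibers belong to $\mM_{\sigma}(v)$. This gives a morphism from a scheme of finite type to $\mM_{\sigma}(v)$ which is surjective on $\mathbb{C}$-points. Hence $\mM_{\sigma}(v)$ is quasi-compact, and so of finite type.

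Finally, let $c$ be a point of a smooth curve. By Proposition~\ref{prop:extend}, every morphism from a punctured neighborhood of $c$ to $\mM_{\sigma}(v)$ extends over $c$. This is the form of the valuative criterion which is verified in~\cite{PT}. It implies the criterion for all valuation rings, by Lemma~\ref{lem:val} below.
\end{proof}

For completeness, we prove this last formal step, which does not involve stability conditions.

\begin{lem}\label{lem:val}
Let $\nN$ be an algebraic stack of finite type over $\mathbb{C}$ with affine diagonal. Suppose that every morphism to $\nN$ from a punctured smooth curve extends over the puncture. Then $\nN$ is quasi-proper.
\end{lem}
\begin{proof}
Choose a smooth atlas $W\to\nN$ with $W$ affine. The image $I\subset W\times W$ of $W\times_{\nN}W$ is constructible. Let $K$ be an algebraically closed field, and let $R\ne K$ be a valuation ring of $K$ containing $\mathbb{C}$. It suffices to prove that
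\begin{align}\label{eq:sentence}
\text{for every }x\in W(K)\text{ there is }y\in W(R)\text{ with }(x,y)\in I(K).
\end{align}
Indeed, take $K$ to be the algebraic closure of the given valued field. Then $x$, $y$ and an isomorphism between their images in $\nN$ are defined over a finite extension of that field.

Take $t\ne0$ in the maximal ideal of $R$, and let $K_0\subset K$ be the algebraic closure of $\mathbb{C}(t)$. By Robinson's theorem~\cite{Rob}, an inclusion of algebraically closed, non-trivially valued fields preserves first order statements. Since (\ref{eq:sentence}) is such a statement, we may assume that $K=K_0$.

Then $x$ is defined over the function field of a smooth projective curve $C$, which we may take to contain $t$. This field meets $R$ in a local ring $\oO_{C,c}$. By hypothesis, the image of $x$ extends to a morphism $\Spec\oO_{C,c}\to\nN$. The induced $R$-point of $\nN$ lifts to $W$, because $R$ is strictly henselian. This lift is the required $y$.
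\end{proof}

\begin{thebibliography}{BLMNPS}

\bibitem[AP]{AP}
D.~Abramovich and A.~Polishchuk, \emph{Sheaves of t-structures and valuative criteria for stable complexes}, J. Reine Angew. Math. \textbf{590} (2006), 89--130.

\bibitem[BLMNPS]{BLMNPS}
A.~Bayer, M.~Lahoz, E.~Macr\`i, H.~Nuer, A.~Perry and P.~Stellari, \emph{Stability conditions in families}, Publ. Math. IH\'ES \textbf{133} (2021), 157--325.

\bibitem[BM]{BM}
A.~Bayer and E.~Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. \textbf{27} (2014), 707--752.

\bibitem[BMS]{BMS}
A.~Bayer, E.~Macr\`i and P.~Stellari, \emph{The space of stability conditions on abelian threefolds, and on some Calabi-Yau threefolds}, Invent. Math. \textbf{206} (2016), 869--933.

\bibitem[BMT]{BMT}
A.~Bayer, E.~Macr\`i and Y.~Toda, \emph{Bridgeland stability conditions on threefolds I: Bogomolov-Gieseker type inequalities}, J. Algebraic Geom. \textbf{23} (2014), 117--163.

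\bibitem[Bri]{Bri}
T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. \textbf{166} (2007), 317--345.

\bibitem[CF]{CF}
Y.~Cheng and S.~Feyzbakhsh, \emph{Stability conditions on threefolds}, arXiv:2607.04788.

\bibitem[HL]{HL}
D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[HLR]{HLR}
D.~Halpern-Leistner and A.-A.~Robotis, \emph{The space of augmented stability conditions}, arXiv:2501.00710.

\bibitem[Ike]{Ike}
A.~Ikeda, \emph{Mass growth of objects and categorical entropy}, Nagoya Math. J. \textbf{244} (2021), 136--157.

\bibitem[Lan04]{Langer}
A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. \textbf{159} (2004), 251--276.

\bibitem[Lan75]{Langton}
S.~G.~Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. \textbf{101} (1975), 88--110.

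\bibitem[Li]{Li}
C.~Li, \emph{A remark on stability conditions on smooth projective varieties}, arXiv:2601.22994.

\bibitem[Lie]{Lie}
M.~Lieblich, \emph{Moduli of complexes on a proper morphism}, J. Algebraic Geom. \textbf{15} (2006), 175--206.

\bibitem[LLL+]{LLL}
C.~Li, Zhiyu Liu, Ziqi Liu, E.~Macr\`i, A.~Perry, P.~Stellari and X.~Zhao, \emph{Stability conditions and moduli spaces on projective families}, arXiv:2607.28411.

\bibitem[Mum]{Mum}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[MY]{MY}
Y.~Mizuno and T.~Yoshida, \emph{Projectivity of Bridgeland moduli spaces}, arXiv:2612.36353.

\bibitem[PT]{PT}
D.~Piyaratne and Y.~Toda, \emph{Moduli of Bridgeland semistable objects on 3-folds and Donaldson-Thomas invariants}, J. Reine Angew. Math. \textbf{747} (2019), 175--219.

\bibitem[Rob]{Rob}
A.~Robinson, \emph{Complete theories}, North-Holland, 1956.

\bibitem[Sch]{Sch}
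B.~Schmidt, \emph{Counterexample to the generalized Bogomolov-Gieseker inequality for threefolds}, Int. Math. Res. Not. (2017), no.~8, 2562--2566.

\bibitem[Sta]{Sta}
The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[Tod]{Tod}
Y.~Toda, \emph{Moduli stacks and invariants of semistable objects on K3 surfaces}, Adv. Math. \textbf{217} (2008), 2736--2781.

\end{thebibliography}

\end{document}
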